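\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian entanglements of prime division fields]{A short proof of the classification of abelian entanglements between prime division fields}
\author{Claude}
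\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve. Daniels, Lozano-Robledo and Morrow proved that, outside a finite set of $j$-invariants, an abelian entanglement between two prime division fields of $E$ is of Weil, discriminant, CM or fake CM type, unless $E$ lies in one of three explicit families. We give a short proof that can be checked by hand and whose only deep input is the classification of rational isogenies. The three families come from a single relation modulo cubes in $\Q(\sqrt{-3})$. The proof also determines the exceptional set, which has eight elements.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $E/\Q$ be an elliptic curve. For each prime $\ell$, the Galois action on the $\ell$-torsion gives a representation
\[
\rho_{E,\ell}\colon \Gal(\overline{\Q}/\Q)\to \GL(2,\FF_\ell),
\]
whose image $G_\ell$ is the Galois group of the division field $\Q(E[\ell])$. For primes $p<q$, the mod-$pq$ image is smaller than $G_p\times G_q$ exactly when $\Q(E[p])\cap\Q(E[q])\neq\Q$. One says that $E$ has an \textsf{abelian $(p,q)$-entanglement of type $S$} if the field
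\[
F=\Q(E[p])\cap\Q(E[q])\cap\Q^{\mathrm{ab}}
\]
has non-trivial Galois group $S$ over $\Q$. Daniels, Lozano-Robledo and Morrow \cite{DLRM} singled out four sources of such entanglements, recalled in Definition \ref{def:classes}. Their main theorem describes the entanglements that have none of these sources, and the purpose of this article is to prove it in a simpler way.

\subsection{Main contributions}
Let $J=J_{15}\cup J_{21}$, where
\begin{align*}
J_{15}&=\{-5^2/2,\ -5^2\cdot 241^3/2^3,\ -5\cdot 29^3/2^5,\ 5\cdot 211^3/2^{15}\},\\
J_{21}&=\{3^3\cdot 5^3/2,\ -3^2\cdot 5^6/2^3,\ -3^3\cdot 5^3\cdot 383^3/2^7,\ -3^2\cdot 5^3\cdot 101^3/2^{21}\}.
\end{align*}

\begin{thmx}\label{thm:main}
Suppose that $E/\Q$ has an abelian $(p,q)$-entanglement of type $S$, where $p<q$ are primes. If $j(E)\notin J$ and the entanglement is not Weil, discriminant, CM or fake CM, then $(p,q)=(2,7)$, $S\cong\Z/3\Z$, and $j(E)$ is the value at some $t\in\Q$ of one of the functions
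\begin{gather*}
j_1(t)=\frac{(t^2+t+1)^3\,Q_1P_1^3}{t^{14}(t+1)^{14}(t^3+2t^2-t-1)^2},\qquad
j_2(t)=\frac{7^4(t^2+t+1)^3\,Q_2P_2^3}{(t^3+t^2-2t-1)^{14}(t^3+8t^2+5t-1)^2},\\
j_3(t)=\frac{(t^2-t+1)^3\,Q_3P_3^3}{(t-1)^2t^2(t^3-2t^2-t+1)^{14}},
\end{gather*}
where
\begin{align*}
Q_1&=t^6+5t^5+12t^4+9t^3+2t^2+t+1,\\
Q_2&=9t^6+39t^5+64t^4+23t^3+4t^2+15t+9,\\
Q_3&=t^6-5t^5+12t^4-9t^3+2t^2-t+1,\\
P_1&=t^{12}+8t^{11}+25t^{10}+34t^9+6t^8-30t^7-17t^6+6t^5-4t^3+3t^2+4t+1,\\
P_2&=t^{12}+18t^{11}+131t^{10}+480t^9+1032t^8+1242t^7+805t^6\\
&\qquad+306t^5+132t^4+60t^3-t^2-6t+1,\\
P_3&=t^{12}-8t^{11}+265t^{10}-1474t^9+5046t^8-10050t^7+11263t^6\\
&\qquad-7206t^5+2880t^4-956t^3+243t^2-4t+1.
\end{align*}
Moreover, no elliptic curve $E/\Q$ with $\Gal(\Q(E[2])/\Q)\cong\Z/3\Z$ has a rational $13$-isogeny.
\end{thmx}

This is \cite[Theorem A]{DLRM} with the exceptional set made explicit. There, $J$ is an undetermined finite set that contains $J_{15}$ and the $j$-invariants of certain curves with a $13$-isogeny and cubic $2$-division field. By the last assertion above, there are no such curves. The problem of computing $J$ is raised in \cite{DLRM}, and the following complement settles it.

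\begin{propx}\label{prop:sharp}
Theorem \ref{thm:main} becomes false if any element is removed from $J$.
\end{propx}

Our proof and that of \cite{DLRM} both rest on the Mazur--Kenku classification of rational isogenies. The proof in \cite{DLRM} needs three more inputs, which we replace as follows.
\begin{enumerate}
\item The fields $\Q(E[\ell])\cap\Q^{\mathrm{ab}}$ are taken from the case-by-case study in \cite[Section 5]{DLR}. We prove what is needed in half a page, starting from Dickson's list of subgroups.
\item The pair $(2,13)$ is treated by a computer search in $\GL(2,\Z/26\Z)$, four genus computations and Faltings' theorem. We use one descent by $2$-isogeny.
\item The three families are taken from the computer-assisted classification of modular curves of genus at most one in \cite{DM}. We derive them from Kummer theory.
\end{enumerate}
The third replacement is the main point. Over $\Q(\sqrt{-3})$, the $2$-division field and the cubic field attached to the $7$-isogeny have Kummer generators $b/a$ and $ab$, where $a$ and $b$ are the values of one M\"obius transformation at $s$ and $-s$ for a rational parameter $s$. A non-Weil entanglement forces $a$ or $b$ to be, modulo cubes, a power of the Kummer generator of the cubic subfield of $\Q(\zeta_7)$. The three powers give the three families.

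\subsection{Related results}
The reduction to curves with isogenies follows \cite{DLRM}, and Lemma \ref{lem:ab} is due in substance to Daniels and Lozano-Robledo \cite{DLR}. Proposition \ref{prop:only7} and the parameter $s$ are contained in Gonz\'alez-Jim\'enez's work on isogenies of curves with square discriminant \cite[Theorem 1]{GJ}; see also \cite{Morrow}. We use the same auxiliary elliptic curve as he does, and find its rational points by hand.

The three families are due to Daniels and Morrow \cite{DM}. The work closest to our derivation of them is that of Jones and Vissuet \cite[Section 5]{JV}, who write down polynomials for the four cyclic cubic subfields of the $7$-division field in order to compare them with $\Q(E[2])$. Our description of the kernel of a $7$-isogeny is the standard one; see \cite[Section 3]{GRSS}. The Kummer theory of Shanks' simplest cubics \cite{Shanks}, which underlies the identities we use, is also well known; see \cite{Komatsu}. What we add is the pair of generators $b/a$ and $ab$, which reduces the comparison of cubic fields to linear algebra over $\FF_3$.

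\subsection{Outline of paper}
Section \ref{sec:classes} recalls the four classes of entanglements and describes the abelian part of a prime division field. Section \ref{sec:cubic} treats curves with cubic $2$-division field. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} discusses a variant of one definition and is not used in these proofs.

\subsection{Conventions}
An $N$-isogeny is a cyclic isogeny of degree $N$ defined over $\Q$. We write $G'$ for the commutator subgroup of $G$, and $K_\ell=\Q(E[\ell])\cap\Q^{\mathrm{ab}}$ for the fixed field of $G_\ell'$. By the Weil pairing, $\det\rho_{E,\ell}$ is the cyclotomic character. Hence $\det G_\ell=\FF_\ell^\times$, the fixed field of $G_\ell\cap\SL(2,\FF_\ell)$ is $\Q(\zeta_\ell)$, and for odd $\ell$ a complex conjugation $c\in G_\ell$ has eigenvalues $1$ and $-1$.

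\section{\bf Abelian entanglements and isogenies}\label{sec:classes}

For a pair of primes, the notions of \cite[Section 3]{DLRM} take the following form.

\begin{defn}\label{def:classes}
Let $p<q$ be primes with $F=K_p\cap K_q\neq\Q$. The entanglement is
\begin{itemize}
\item \textsf{Weil} if $F\cap\Q(\zeta_p)\neq\Q$ or $F\cap\Q(\zeta_q)\neq\Q$;
\item \textsf{discriminant} if $p=2$ and $F=\Q(\sqrt{\Delta_E})$;
\item \textsf{CM} if $E$ has complex multiplication and $F$ contains the CM field;
\item \textsf{fake CM} if $E$ has no complex multiplication and, for an odd $\ell\in\{p,q\}$, the group $G_\ell$ lies in the normalizer of a Cartan subgroup, $\Gal(K_\ell/\Q)\cong\Z/2\Z\times\FF_\ell^\times$, and $F$ is one of the two quadratic subfields of $K_\ell$ not contained in $\Q(\zeta_\ell)$.
\end{itemize}
\end{defn}

\begin{remark}\label{rem:reading}
The definition of fake CM printed in \cite{DLRM} has $\Q(E[p])\cap\Q(E[q])$ in place of its abelian part $F$. The proof of Theorem A in that paper applies the condition to $F$, and we follow this usage. The narrower wording is treated in Section \ref{sec:remarks}.
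\end{remark}

We quote two classical theorems. For the first, see \cite[\S\S2.4--2.6]{Serre}.

\begin{theorem}[Dickson]\label{thm:dickson}
Let $\ell$ be an odd prime, and let $G\subseteq\GL(2,\FF_\ell)$ be an irreducible subgroup that does not contain $\SL(2,\FF_\ell)$. Then its image $\overline G$ in $\PGL(2,\FF_\ell)$ is cyclic, dihedral (possibly of order $4$), $A_4$, $S_4$ or $A_5$. In the dihedral case $G$ lies in the normalizer of a Cartan subgroup.
\end{theorem}

The second is due to Mazur \cite{Mazur}, Kenku \cite{Kenku} and others. The $j$-invariants are tabulated in \cite[Section 9]{LR}.

\begin{theorem}\label{thm:isog}
If $E/\Q$ has an $N$-isogeny, then $N\leq 19$ or $N\in\{21,25,27,37,43,67,163\}$.
\begin{enumerate}
\item If $N=15$ or $21$, then $j(E)\in J_N$.
\item If $N\in\{19,37,43,67,163\}$, then $j(E)$ is one of the negative numbers
\[
-96^3,\quad -7\cdot 11^3,\quad -7\cdot137^3\cdot2083^3,\quad -960^3,\quad -5280^3,\quad -640320^3.
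\]
\item If $N=13$, then $j(E)=(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3/h$ for some $h\in\Q^\times$.
\end{enumerate}
\end{theorem}

The next lemma links entanglements to isogenies.

\begin{lemma}\label{lem:ab}
Let $\ell$ be an odd prime.
\begin{enumerate}
\item If $E$ has an $\ell$-isogeny with kernel $\langle T\rangle$, then $K_\ell=\Q(\zeta_\ell,T)$, and $[K_\ell:\Q(\zeta_\ell)]$ divides $\ell-1$.
\item If $E$ has no $\ell$-isogeny and $K_\ell\neq\Q(\zeta_\ell)$, then $G_\ell$ lies in the normalizer of a Cartan subgroup and $\Gal(K_\ell/\Q)\cong\Z/2\Z\times\FF_\ell^\times$. In particular, $[K_\ell:\Q(\zeta_\ell)]=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=G_\ell$ and $H=G\cap\SL(2,\FF_\ell)$.

(1) The subgroup $W$ fixing $\zeta_\ell$ and $T$ consists of the unipotent elements of the triangular group $G$, so $G/W$ is abelian. Since $W$ has odd order and conjugation by $c$ inverts it, $W=G'$. The degree bound holds because $\Gal(\Q(T)/\Q)$ embeds in $\FF_\ell^\times$.

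(2) Here $G$ is irreducible and $G'\subsetneq H$. The group $G$ is not abelian, since otherwise it would preserve the eigenlines of $c$; so $\overline G$ is not cyclic. It does not contain $\SL(2,\FF_\ell)$, since otherwise $G=\GL(2,\FF_\ell)$ and $G'=H$. The determinant modulo squares maps $\overline G$ onto a group of order $2$, which excludes $A_4$ and $A_5$. If $\overline G\cong S_4$, the same map shows that $G'$ and $H$ both have image $A_4$. Then $G'$ has even order, so it contains the unique involution $-I$ of $\SL(2,\FF_\ell)$, and again $G'=H$.

By Theorem \ref{thm:dickson}, $\overline G$ is therefore dihedral, say of order $2n$, and $G$ normalizes a Cartan subgroup $C$. Let $D=G\cap C$, which has index $2$ in $G$, and let $Z$ be the group of scalars in $G$. For $g\in G\setminus D$, the endomorphism $x\mapsto xgx^{-1}g^{-1}$ of $D$ has image $G'$ and kernel $Z$. Thus $|G'|=n$, and $|G/G'|=2|Z|$ divides $2(\ell-1)$. As $G/H\cong\FF_\ell^\times$, we get $[H:G']=2$. Hence $G/G'$ is either cyclic or isomorphic to $\Z/2\Z\times\FF_\ell^\times$. It is not cyclic: if $n$ is even, then $\overline G$ has $(\Z/2\Z)^2$ as a quotient, and if $n$ is odd, then the four-group $\{\pm I,\pm c\}$ embeds in $G/G'$. (Note that $-I\in G$, because $|Z|=\ell-1$.)
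\end{proof}

\section{\bf Abelian $(2,q)$-entanglements of $\Z/3\Z$-type}\label{sec:cubic}

Throughout this section, $E\colon y^2=x^3+Ax+B$ is an elliptic curve over $\Q$ with $\Gal(\Q(E[2])/\Q)\cong\Z/3\Z$. The cubic is then irreducible, and $-4A^3-27B^2=\delta^2$ with $\delta\in\Q^\times$. In particular $AB\neq0$, and
\begin{equation}\label{eq:square}
j(E)-1728=(216B/\delta)^2
\end{equation}
is a non-zero square.

\subsection{Isogenies of degree greater than $7$}

\begin{prop}\label{prop:only7}
If $E$ has a $q$-isogeny for a prime $q\equiv1\bmod 3$, then $q=7$.
\end{prop}

\begin{proof}
Since $j(E)>0$, Theorem \ref{thm:isog} leaves only $q=7$ and $q=13$. In the second case
\[
j(E)-1728=(h^2+6h+13)(h^6+10h^5+46h^4+108h^3+122h^2+38h-1)^2/h
\]
with $h\in\Q^\times$. By \eqref{eq:square}, the curve $X\colon y^2=x(x^2+6x+13)$ has a rational point with $x=h\neq0$. We show that it has no such point.

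The $2$-isogenous curve is $Y\colon y^2=x(x^2-12x-16)$. Let $I_X\subseteq\{\pm1,\pm13\}$ and $I_Y\subseteq\{\pm1,\pm2\}$ be the images in $\Q^\times/(\Q^\times)^2$ of the usual descent homomorphisms, so that $2^{\operatorname{rank}X(\Q)}=|I_X||I_Y|/4$ \cite[Chapter III]{ST}. We have $|I_X|\leq2$, because $x\geq0$ on $X(\mathbb R)$. If $2\in I_Y$, then $2u^4-12u^2v^2-8v^4$ is a square for some coprime integers $u,v$. But its $2$-adic valuation is $1$ for odd $u$ and $3$ for even $u$. So $|I_Y|\leq2$, and $X(\Q)$ is finite. Its order divides $|X(\FF_3)|=4$. The only point of order $2$ is $(0,0)$, which is not a double because it maps to $13\in I_X$. Hence $X(\Q)=\{O,(0,0)\}$.
\end{proof}

\subsection{The three families}
Let $k=\Q(\sqrt{-3})$, with conjugation denoted by a bar, and put
\[
\omega=\frac{-1+\sqrt{-3}}{2},\qquad \pi=2+3\omega,\qquad \gamma=\frac{\pi}{\bar\pi},\qquad
\mu(x)=\frac{x-\pi}{x-\bar\pi},\qquad \nu(x)=\frac{x-\omega}{x-\bar\omega}.
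\]
Thus $\pi+\bar\pi=1$, $\pi\bar\pi=7$ and $\pi^2=-5+3\omega$. Define $s_i=U_i/V_i\in\Q(t)$ by the following table, whose last column is checked by expanding the cubes.
\[
\begin{array}{cccc}
\toprule
i&U_i&V_i&U_i-\pi V_i\\
\midrule
1&t^3+2t^2-t-1&t(t+1)&(t-\omega)^3\\
2&t^3+8t^2+5t-1&t^3+t^2-2t-1&\bar\pi(t-\bar\omega)^3\\
3&7t(1-t)&t^3-2t^2-t+1&-\pi(t+\bar\omega)^3\\
\bottomrule
\end{array}
\]
Dividing the last column by its conjugate gives
\begin{equation}\label{eq:three}
\mu(s_1(t))=\nu(t)^3,\qquad \mu(s_2(t))=\gamma^{-1}\nu(t)^{-3},\qquad \mu(s_3(t))=\gamma\,\nu(-t)^{-3}.
\end{equation}

Next let $\Phi(h)=(h^2+13h+49)(h^2+5h+1)^3/h$. The functions in Theorem \ref{thm:main} are
\begin{equation}\label{eq:ji}
j_i=\Phi(s_i^2).
\end{equation}
Indeed,
\[
\Phi(U^2/V^2)=\frac{(U^2-UV+7V^2)(U^2+UV+7V^2)(U^4+5U^2V^2+V^4)^3}{U^2V^{14}},
\]
and for $(U,V)=(U_i,V_i)$ the factors of the numerator are as follows.
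\[
\begin{array}{cccc}
\toprule
i&U^2-UV+7V^2&U^2+UV+7V^2&U^4+5U^2V^2+V^4\\
\midrule
1&(t^2+t+1)^3&Q_1&P_1\\
2&7(t^2+t+1)^3&Q_2&7P_2\\
3&7(t^2-t+1)^3&7Q_3&P_3\\
\bottomrule
\end{array}
\]

We need one more identity. Let $R(h)=h^4+14h^3+63h^2+70h-7$. Then
\begin{equation}\label{eq:key}
R(s^2)+24\sqrt{-3}\,s=(s+\pi)(s-\bar\pi)(s^2-\sqrt{-3}\,s+1)^3.
\end{equation}
To check this, note that the first two factors multiply to $s^2-7+3\sqrt{-3}\,s$, and that the cube is $s^6-6s^4-6s^2+1-3\sqrt{-3}\,s(s^4+s^2+1)$. Multiplying \eqref{eq:key} by its conjugate gives
\begin{equation}\label{eq:1728}
\Phi(h)-1728=R(h)^2/h.
\end{equation}

\begin{prop}\label{prop:families}
Suppose that $E$ has a $7$-isogeny, and that $F=\Q(E[2])$ is contained in $\Q(E[7])$ but not in $\Q(\zeta_7)$. Then $j(E)=j_i(t)$ for some $i\in\{1,2,3\}$ and $t\in\Q$.
\end{prop}

\begin{proof}
\emph{Step 1: the parameter $s$.}
Let $\langle T\rangle$ be the kernel of the isogeny, and let $x_n=x(nT)$. Over $\overline\Q$, the pair $(E,T)$ has a Tate normal form \cite[Table 3]{Kubert}
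\[
y^2+(1+d-d^2)xy+(d^2-d^3)y=x^3+(d^2-d^3)x^2,
\]
in which $T$, $2T$, $3T$ have $x$-coordinates $0$, $d^3-d^2$, $d^2-d$. The $j$-invariant of this model is $\Phi(h)$, where
\[
h=\frac{d^3-8d^2+5d+1}{d^2-d}=d+\Bigl(1-\frac1d\Bigr)+\frac1{1-d}-8.
\]
The ratio $(x_2-x_1)/(x_3-x_1)$ does not depend on the Weierstrass model, so it equals $d$. Galois permutes $x_1,x_2,x_3$ cyclically, and the two non-trivial cycles send $d$ to $1-1/d$ and $1/(1-d)$. Hence $h\in\Q$. These two maps have no rational fixed point, so also $\Q(d)=\Q(x_1)$, a field of degree $1$ or $3$. By \eqref{eq:square} and \eqref{eq:1728}, $h=s^2$ for some $s\in\Q^\times$. Put
\[
a=\mu(s)=\frac{s-\pi}{s-\bar\pi},\qquad b=\mu(-s)=\frac{s+\pi}{s+\bar\pi}.
\]

\emph{Step 2: three Kummer generators.}
Let $\eta=\zeta_7+\zeta_7^{-1}$. We claim that
\begin{equation}\label{eq:kummer}
k(\eta)=k(\sqrt[3]{\gamma}),\qquad k(d)=k(\sqrt[3]{ab}),\qquad kF=k(\sqrt[3]{b/a}).
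\end{equation}
First, $\eta^3+\eta^2-2\eta-1=0$ says that $s_1(\eta)=1$, so $\nu(\eta)^3=\mu(1)=\gamma^{-1}$ by \eqref{eq:three}. Second, $(d^2-d)(h-\pi^2)=(d+\bar\omega)^3$, so
\[
ab=\frac{h-\pi^2}{h-\bar\pi^2}=\nu(-d)^{-3}.
\]
As $\nu$ is a M\"obius transformation over $k$, this proves the first two equalities.

For the third, let $w=R(s^2)/s$. By \eqref{eq:square} and \eqref{eq:1728}, we may choose the sign of $\delta$ so that $w=216B/\delta$. Let $e_1,e_2,e_3$ be the roots of $x^3+Ax+B$, and let $r_\pm=e_1+\omega^{\pm1}e_2+\omega^{\mp1}e_3$. For a suitable numbering of the roots, Cardano's formula reads
\[
r_\pm^3=\frac{-27B\pm3\sqrt{-3}\,\delta}{2}=-\frac{\delta}{16}\bigl(w\mp24\sqrt{-3}\bigr)\neq0.
\]
A generator of $\Gal(kF/k)$ multiplies $r_-/r_+$ by a primitive cube root of unity, so $kF=k(r_-/r_+)$. The claim follows, since \eqref{eq:key} gives
\[
\Bigl(\frac{r_-}{r_+}\Bigr)^3=\frac{w+24\sqrt{-3}}{w-24\sqrt{-3}}
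=\frac ba\left(\frac{s^2-\sqrt{-3}\,s+1}{s^2+\sqrt{-3}\,s+1}\right)^3.
\]

\emph{Step 3: the relation modulo cubes.}
By Lemma \ref{lem:ab}(1), $F\subseteq\Q(\zeta_7,T)$. This field has degree dividing $4$ over $\Q(\eta,x_1)=\Q(\eta,d)$, and $F$ is cyclic cubic, so $F\subseteq\Q(\eta,d)$. By \eqref{eq:kummer} and Kummer theory,
\[
b/a\equiv(ab)^m\gamma^n\pmod{(k^\times)^3}\qquad\text{for some } m,n\in\{0,1,-1\}.
\]
If $m=0$, then $F$ is the cubic subfield $\Q(\eta)$ of $k(\eta)$, contrary to hypothesis. If $m=1$, then $a$ is a power of $\gamma$ modulo cubes, and if $m=-1$, then $b$ is. Replacing $s$ by $-s$ interchanges $a$ and $b$, so we may assume that
\[
\mu(s)=\gamma^ez^3\qquad\text{with } e\in\{0,-1,1\},\ z\in k^\times.
\]
Since $\mu(s)$ and $\gamma$ have norm $1$, so does $z$. Replacing $z$ by $\omega z$ if necessary, we may assume $z\neq1$. Every element of norm $1$ other than $1$ lies in $\nu(\Q)$: write it as $\nu(t)$ with $t\in k$, and note that $\nu(\bar t)=1/\overline{\nu(t)}=\nu(t)$. Applying this to $z$ or $z^{-1}$ and comparing with \eqref{eq:three}, we find $i$ and $t\in\Q$ with $\mu(s)=\mu(s_i(t))$. Thus $s=s_i(t)$, and $j(E)=\Phi(s^2)=j_i(t)$ by \eqref{eq:ji}.
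\end{proof}

\section{\bf Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:sharp}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
The last assertion is contained in Proposition \ref{prop:only7}. For the rest, let $F=K_p\cap K_q\neq\Q$, and suppose that the entanglement belongs to none of the four classes. Since it is not Weil,
\begin{equation}\label{eq:divides}
[F:\Q]=[F(\zeta_\ell):\Q(\zeta_\ell)]\quad\text{divides}\quad[K_\ell:\Q(\zeta_\ell)]\qquad\text{for }\ell=p,q.
\end{equation}
There are two cases.
\begin{enumerate}
\item Suppose that $p=2$. As $G_2\subseteq S_3$, either $F=\Q(\sqrt{\Delta_E})$, which is excluded, or $F=\Q(E[2])$ is cyclic cubic. By \eqref{eq:divides} and Lemma \ref{lem:ab}, $E$ has a $q$-isogeny and $3\mid q-1$. Proposition \ref{prop:only7} gives $q=7$, and Proposition \ref{prop:families} gives $j(E)=j_i(t)$.

\item Suppose that $p$ is odd. We first recall why $E$ cannot have CM (cf.\ \cite[Lemma 3.15]{BCS}). Assume that its endomorphism ring is an imaginary quadratic order $\Z[\tau]$, and let $\ell$ be odd. If a Galois automorphism fixed $E[\ell]$ pointwise and moved $\tau$, then $\tau-\bar\tau=2\tau-(\tau+\bar\tau)$ would kill $E[\ell]$. It would then lie in $\ell\Z[\tau]$, which is false. So the CM field lies in $F$, and the entanglement is CM, a contradiction.

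Now let $\ell\in\{p,q\}$. If $E$ had no $\ell$-isogeny, then \eqref{eq:divides} and Lemma \ref{lem:ab}(2) would show that $F$ is quadratic and that the entanglement is fake CM. Hence $E$ has a $pq$-isogeny. By Theorem \ref{thm:isog}, $pq\in\{15,21\}$ and $j(E)\in J$.\qed
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:sharp}}
We use quadratic twists, as is done in \cite[Section 4]{DLRM} for one element of $J_{15}$. Each element of $J_{15}$ is the $j$-invariant of a curve $E_0$ of conductor $50$ with a $15$-isogeny, and each element of $J_{21}$ is that of a curve $E_0$ of conductor $162$ with a $21$-isogeny \cite[Table 1]{Cremona}. Put $(\ell,r,\ell^*)=(5,3,5)$ in the first case and $(3,7,-3)$ in the second. Then $E_0$ has multiplicative reduction at $2$ and good reduction outside $2\ell$.

Let $\psi_\ell$ and $\psi_r$ be the characters giving the Galois action on the kernels of the $\ell$- and $r$-isogenies of $E_0$. Inertia at $2$ acts unipotently, so both are unramified at $2$. Thus $\psi_\ell$ is unramified at all primes other than $\ell$. Having order prime to $\ell$, it cuts out a subfield of $\Q(\zeta_\ell)$. Similarly, $\psi_r^{(r-1)/2}$ cuts out a subfield of $\Q(\sqrt{-r},\sqrt{\ell^*})$.

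Let $E$ be the twist of $E_0$ by $-1$, and apply Lemma \ref{lem:ab}(1) to $E$. We get $K_\ell=\Q(\zeta_\ell,\sqrt{-1})$, which has $2$-power degree. Since $(r-1)/2$ is odd, the largest subfield of $K_r$ of $2$-power degree is $\Q(\sqrt{-r},\sqrt{-e})$ with $e\in\{1,\ell^*\}$. Therefore $F=K_\ell\cap K_r=\Q(\sqrt{-e})$.

This field is ramified at $2$, so the entanglement is not Weil. It is not discriminant because both primes are odd, and it is not CM because $j(E)\notin\Z$. If $G_\ell$ or $G_r$ normalized a Cartan subgroup, it would be reducible of order prime to the characteristic, hence diagonalizable. A curve isogenous to $E$ would then have an $N$-isogeny with $N\in\{45,75,63,147\}$, contradicting Theorem \ref{thm:isog}. So the entanglement is not fake CM either. As $\{\ell,r\}\neq\{2,7\}$, the value $j(E)$ cannot be removed from $J$.\qed

\begin{remark}
The case $pq=21$ is missing from the proof in \cite{DLRM}. This does not affect the statement given there, in which $J$ is only required to be finite and to contain certain values.
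\end{remark}

\section{\bf Concluding remarks}\label{sec:remarks}

We return to Remark \ref{rem:reading}. Suppose that a fake CM entanglement is also required to satisfy $L=F$, where $L=\Q(E[p])\cap\Q(E[q])$. This affects Theorem \ref{thm:main} only in the following situation.

\begin{prop}
Let $p<q$ be odd primes. If $F$ is quadratic, the entanglement is not Weil, and $L\neq F$, then $p\geq5$ and both $G_p$ and $G_q$ lie in normalizers of Cartan subgroups.
\end{prop}

\begin{proof}
The group $\Gamma=\Gal(L/\Q)$ is non-abelian, and $\Gamma/\Gamma'=\Gal(F/\Q)$ has order $2$. Let $\ell\in\{p,q\}$, and suppose that $G_\ell$ is triangular, with diagonal characters $\psi$ and $\varphi$. Then $G_\ell'$ has order $\ell$ and maps isomorphically onto $\Gamma'$. The conjugation action on it is given by $\psi/\varphi$, which therefore factors through $\Gal(F/\Q)$. But $(\psi/\varphi)^{(\ell-1)/2}=(\psi\varphi)^{(\ell-1)/2}$ cuts out the quadratic subfield of $\Q(\zeta_\ell)$, so the entanglement is Weil, a contradiction. Hence Lemma \ref{lem:ab}(2) applies to both primes. For $\ell=3$ the Cartan normalizers are $2$-groups, and a $2$-group with cyclic abelianization is cyclic. So $p\geq5$.
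\end{proof}

For fixed $5\leq p<q$, such curves give rational points on four modular curves of level $pq$. These have genus at least $2$ by \cite{CP}, so Faltings' theorem leaves finitely many $j$-invariants. Thus, under the narrower wording, Theorem \ref{thm:main} is unchanged for $p\leq3$, and for $p\geq5$ it holds after enlarging $J$ by a finite set depending only on $(p,q)$. This covers \cite[Theorem A]{DLRM} read word for word, since $J$ is chosen there after $p$ and $q$. For the narrower wording we do not claim that the enlargement is independent of $(p,q)$.

\end{document}
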